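\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Multicolourings of sparse pseudorandom graphs]{Triangles in multicolourings of sparse pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $(n,d,\lambda)$-graph with $\lambda\ll d^2/n$ contains a triangle, and by a construction of Alon this condition is optimal. The same condition is known to imply the triangle cases of Tur\'an's theorem and of Ramsey's theorem for two colours. We show that it does not imply Ramsey's theorem for more colours, even if it holds with a polynomial factor to spare. Namely, we construct $(n,d,\lambda)$-graphs with $d=(1/2-o(1))n^{3/4}$ and $\lambda=O(\sqrt d)$ that are unions of five triangle-free graphs. Hence, in contrast to random graphs, the exponent in the threshold for the Ramsey property depends on the number of colours.

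The same graphs have $4$-edge-colourings in which only a vanishing proportion of the triangles are monochromatic. Thus the Ramsey multiplicity theorem of Berger, Lee, and Schacht has no analogue for four or more colours.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about sparse pseudorandom graphs is how much pseudorandomness they need in order to inherit a given theorem about complete graphs. We study this question for Ramsey's theorem. An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices whose adjacency eigenvalues, apart from the largest one, have absolute value at most $\lambda$. It is \emph{optimally pseudorandom} if $\lambda=O(\sqrt d)$. We refer to~\cite{KS} for background.

The Expander Mixing Lemma finds a triangle in every $(n,d,\lambda)$-graph with
\begin{equation}\label{eq:threshold}
\lambda\ll d^2/n,
\end{equation}
and Alon's optimally pseudorandom triangle-free graphs of degree $\Theta(n^{2/3})$ show that this cannot be weakened~\cite{A94}. Much more than one triangle is known to follow from~\eqref{eq:threshold}. Sudakov, Szab\'o, and Vu~\cite{SSV} derived Tur\'an's theorem for triangles from it, Conlon, Fox, and Zhao~\cite{CFZ} a monochromatic triangle in every $2$-edge-colouring, and Morris~\cite{M} a triangle factor. Berger, Lee, and Schacht~\cite{BLS} treated all odd cycles. Under the optimal condition $\lambda^{2k-1}\ll d^{2k}/n$, they proved that every $2$-edge-colouring has asymptotically at least as many monochromatic copies of $C_{2k+1}$ as a random one. From this they deduced the Tur\'an property for $C_{2k+1}$, sharpening a result of Aigner-Horev, H\`an, and Schacht~\cite{AHS}.

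We say that a graph is \emph{$r$-Ramsey} if every colouring of its edges with $r$ colours contains a monochromatic triangle. For random graphs, R\"odl and Ruci\'nski~\cite{RR} showed that the threshold for this property has the same order for all $r\geq2$. For $(n,d,\lambda)$-graphs and $r\geq3$, the best known sufficient condition is
\begin{equation}\label{eq:CFZ}
\lambda\ll d^3/n^2,
\end{equation}
which comes from the counting lemma in~\cite{CFZ}. To the best of our knowledge, no obstruction beyond Alon's was known for any fixed $r$. It is therefore natural to expect that~\eqref{eq:threshold} suffices for every number of colours. Our main result shows that it does not.

\begin{theorem}\label{thm:five}
There is a constant $C$ such that for every sufficiently large prime $q\equiv1\pmod 4$ there is an $(n,d,\lambda)$-graph $\Gamma$ with
\[
n=q^4,\qquad d=\frac{q^3-1}{2},\qquad\text{and}\qquad \lambda\leq C\sqrt d,
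\]
whose edges can be coloured with five colours so that no triangle is monochromatic.
\end{theorem}

These graphs satisfy $\lambda=O(d^{5/2}/n^{3/2})$, so \eqref{eq:threshold} holds with a factor of order $n^{1/8}$ to spare. In other words, an optimally pseudorandom union of two triangle-free graphs has density $O(n^{-1/3})$, whereas a union of five can have density of order $n^{-1/4}$. In particular, the statement in~\cite[Section~3]{C26} that the analogue of~\eqref{eq:threshold} for jumbled graphs implies the Ramsey property must not be read as a statement about arbitrarily many colours. Denser optimally pseudorandom graphs without $K_4$ were recently found by Han, Ihringer, and Van Maldeghem~\cite{HIV}, but the absence of a clique does not by itself provide a colouring.

Secondly, we consider Ramsey multiplicity. A graph satisfying~\eqref{eq:threshold} has $(1+o(1))d^3/6$ triangles. By the case $k=1$ of the theorem in~\cite{BLS}, at least about a quarter of them are monochromatic in every $2$-edge-colouring, just as in a complete graph. With four colours, not even a positive proportion is guaranteed.

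\begin{theorem}\label{thm:four}
The graphs in Theorem~\ref{thm:five} can be chosen so that they also have a $4$-edge-colouring with only $O(d^{8/3})$ monochromatic triangles.
\end{theorem}

Our graphs depend on a random linear order. Without this order one obtains a completely explicit counterexample to the corresponding version of Schur's theorem in groups. A subset of a group is \emph{product-free} if it contains no solution of $s_1s_2=s_3$.

\begin{theorem}\label{thm:schur}
For every prime $q\equiv1\pmod4$, there are a group of order $q^4$ and a subset $T$ of size $(q^3-1)/2$ such that $T$ is a union of five product-free sets and all singular values of the Cayley digraph of $T$, apart from the trivial one $|T|$, are at most $11q^{3/2}$.
\end{theorem}

Most edges of $\Gamma$ form a $q$-fold cover of a dense graph on $\FF_q^3$. A triangle of the dense graph lifts to the cover only if a certain product of five coordinate differences is a square, and four colours suffice to make this product a nonsquare for every monochromatic triangle. The three edges contribute differently to the product, and it is the linear order that tells them apart. The fifth colour class is a much sparser graph, which cancels a few large eigenvalues of the cover.

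Several ingredients come from earlier work. Quadratic residues were used to exclude cliques by Bishnoi, Ihringer, and Pepe~\cite{BIP}, and our fifth colour class relies on sums of cubes, as does Alon's construction~\cite{A94}. The idea of keeping the forward arcs of a digraph in a random order was used by Brada\v{c}~\cite{B26} for off-diagonal Ramsey numbers. To control the spectrum in this step we adapt an argument of Bourgain and Tzafriri~\cite{BT} (see Section~\ref{sec:order}).

We do not determine the exact threshold. If $\kappa_r$ denotes the infimum of all $\kappa$ for which $\lambda\ll(d/n)^\kappa n$ implies the $r$-Ramsey property, then \eqref{eq:threshold}, \eqref{eq:CFZ}, and Theorem~\ref{thm:five} give
\[
\kappa_1=\kappa_2=2\qquad\text{and}\qquad 5/2\leq\kappa_r\leq3\quad\text{for all }r\geq5.
\]
We also leave open whether $\kappa_3$ and $\kappa_4$ exceed $2$, and whether the same phenomenon occurs for longer odd cycles.

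\section{Preliminaries}

Throughout, $q\equiv1\pmod4$ is a prime and $\FF=\FF_q$. We write $\psi(s)=e^{2\pi is/q}$ and let $\chi$ be the Legendre symbol, with $\chi(0)=0$. Note that $\chi(-1)=1$. For a function $\phi\colon\FF^k\to\CC$, we set
\[
\widehat\phi(\xi):=\sum_{y\in\FF^k}\phi(y)\psi(\xi\cdot y).
\]
The norm $\|M\|$ of a matrix is its operator norm, and $M^*$ is its conjugate transpose. For vertex sets $X$ and $Y$ of a graph, $e(X,Y)$ counts the adjacent pairs in $X\times Y$.

\begin{lemma}[Expander Mixing Lemma, see~\cite{KS}]\label{lem:EML}
All vertex sets $X$ and $Y$ of an $(n,d,\lambda)$-graph satisfy
$\big|e(X,Y)-\frac dn|X||Y|\big|\leq\lambda\sqrt{|X||Y|}$.
\end{lemma}

We shall often use the classical Gauss sums. For $r,\xi\in\FF$ with $r\neq0$,
\begin{equation}\label{eq:gauss}
\sum_{s\in\FF}\chi(s)\psi(\xi s)=\chi(\xi)\sqrt q
\qquad\text{and}\qquad
\sum_{s\in\FF}\psi(rs^2+\xi s)=\chi(r)\sqrt q\,\psi\Big(-\frac{\xi^2}{4r}\Big).
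\end{equation}
For the fifth colour class we also need a special case of Weil's bound~\cite{W} (see also~\cite[Chapter~II]{S}).

\begin{lemma}\label{lem:weil}
If $f\in\FF[s]$ has degree $k$ with $1\leq k\leq3$, then
\[
\Big|\sum_{s\in\FF}\psi(f(s))\Big|\leq(k-1)\sqrt q
\qquad\text{and}\qquad
\Big|\sum_{s\in\FF}\chi(s)\psi(f(s))\Big|\leq k\sqrt q.
\]
\end{lemma}

A family $(X_s)_{s\in\FF}$ of unitary operators on a finite-dimensional space is a \emph{representation} if $X_sX_{s'}=X_{s+s'}$ for all $s,s'\in\FF$. The next lemma turns estimates for character sums into estimates for operators.

\begin{lemma}\label{lem:rep}
For every representation $(X_s)_{s\in\FF}$ and every $\phi\colon\FF\to\CC$,
\[
\Big\|\sum_{s\in\FF}\phi(s)X_s\Big\|\leq\max_{\xi\in\FF}|\widehat\phi(\xi)|.
\]
\end{lemma}
\begin{proof}
The operators $X_s$ have a common orthonormal basis of eigenvectors. On each of these vectors, $X_s$ acts as multiplication by $\psi(\xi s)$ for some $\xi\in\FF$, and so the sum acts as multiplication by $\widehat\phi(\xi)$.
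\end{proof}

\section{The five triangle-free graphs}

Let $\Omega:=\FF^3$. For two points $x=(a,u,w)$ and $x'$ of $\Omega$, we denote their difference by $x'-x=(A,U,W)$. Let
\[
R:=\{(A,U,W)\in\Omega\colon\chi(AUW)=-1\},
\]
and partition $R$ into $R_1,\dots,R_4$ according to the value of $(\chi(A),\chi(U))\in\{\pm1\}^2$. Each $R_i$ has $(q-1)^3/8$ elements and satisfies $R_i=-R_i$. Whenever $x'-x\in R$, we put
\begin{equation}\label{eq:F}
F(x,x'):=\frac{(U+W)^2}{A}-uW.
\end{equation}
Next, fix a nonsquare $\nu\in\FF$ and let $S:=S_1\cup S_2\cup S_3$, where
\[
S_1:=\{(0,\tau,\nu\tau^3)\},\qquad S_2:=\{(\nu\tau^3,0,\tau)\},\qquad S_3:=\{(\tau,\nu\tau^3,0)\},
\]
and $\tau$ ranges over the nonzero squares. Then $S=-S$, $|S|=3(q-1)/2$, and $S$ is disjoint from $R\cup\{0\}$.

Given a linear order $\prec$ on $\Omega$, we define five graphs on the vertex set $\Omega\times\FF$. For $x\prec x'$, the vertices $(x,z)$ and $(x',z')$ are adjacent
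\begin{align*}
&\text{in $G_i$, for $1\leq i\leq 4$,} &&\text{if } x'-x\in R_i\text{ and }z'-z=F(x,x'),\\
&\text{in $G_5$} &&\text{if } x'-x\in S.
\end{align*}
There are no other edges. These graphs are edge-disjoint, and we denote their union by $\Gamma_\prec$. The following is a more precise form of Theorem~\ref{thm:five}.

\begin{theorem}\label{thm:precise}
For every linear order $\prec$, the graphs $G_1,\dots,G_5$ are triangle-free. The first four are $(q-1)^3/8$-regular and the fifth is $3q(q-1)/2$-regular. If $q$ is sufficiently large, then $\prec$ can be chosen so that $\Gamma_\prec$ is an $(n,d,\lambda)$-graph with $n=q^4$, $d=(q^3-1)/2$, and $\lambda=1320q^{3/2}$.
\end{theorem}

Theorem~\ref{thm:five} is immediate from this, and Theorem~\ref{thm:four} follows because $G_5$ is sparse.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Take $\Gamma=\Gamma_\prec$ from Theorem~\ref{thm:precise}. Give colour $i$ to the edges of $G_i$ for $1\leq i\leq4$, and colour the edges of $G_5$ arbitrarily with these four colours. Every monochromatic triangle contains an edge of $G_5$. Writing $d_5=O(q^2)$ for the degree of $G_5$, we see from Lemma~\ref{lem:EML} that the number of such triangles is at most
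\[
\sum_{v\in V(\Gamma)}e_\Gamma\big(N_{G_5}(v),N_\Gamma(v)\big)
\leq n\Big(\frac dn\,d_5d+\lambda\sqrt{d_5d}\Big)=O(q^8)=O(d^{8/3}).\qedhere
\]
\end{proof}

We turn to the proof of Theorem~\ref{thm:precise}. The first two lemmas exclude monochromatic triangles.

\begin{lemma}\label{lem:identity}
Let $1\leq i\leq4$ and let $x_1,x_2,x_3\in\Omega$. If $x_2-x_1$, $x_3-x_2$, and $x_3-x_1$ all belong to $R_i$, then
\[
F(x_1,x_2)+F(x_2,x_3)\neq F(x_1,x_3).
\]
\end{lemma}
\begin{proof}
Denote the three differences, in the given order, by $(A_j,U_j,W_j)$ for $j=1,2,3$, so that the third is the sum of the first two. Let $B_j:=U_j+W_j$ and let $u_j$ be the second coordinate of $x_j$. We have
\[
\frac{B_1^2}{A_1}+\frac{B_2^2}{A_2}-\frac{(B_1+B_2)^2}{A_1+A_2}=\frac{(A_2B_1-A_1B_2)^2}{A_1A_2A_3}
\]
and $u_1W_1+u_2W_2-u_1(W_1+W_2)=U_1W_2$. Therefore
\[
F(x_1,x_2)+F(x_2,x_3)-F(x_1,x_3)=\frac{(A_2B_1-A_1B_2)^2}{A_1A_2A_3}-U_1W_2.
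\]
If this vanishes, then $A_1A_2A_3U_1W_2$ is a square. However, all three differences lie in $R_i$, so $\chi(A_1)=\chi(A_3)$ and $\chi(U_1)=\chi(U_2)$. This gives
\[
\chi(A_1A_2A_3U_1W_2)=\chi(A_2U_2W_2)=-1,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:sumfree}
No three elements of $S$, distinct or not, sum to zero.
\end{lemma}
\begin{proof}
Suppose that three elements with parameters $\tau_1,\tau_2,\tau_3$ sum to zero. If they lie in the same set $S_i$, then $\tau_1+\tau_2+\tau_3=0$ and $0=\tau_1^3+\tau_2^3+\tau_3^3=3\tau_1\tau_2\tau_3$, which is impossible. If exactly two of them lie in some $S_i$, then the $i$-th coordinate of the sum has exactly one nonzero term. In the remaining case we may assume that the $j$-th element lies in $S_j$ for each $j$. The first coordinate then gives $\tau_3=-\nu\tau_2^3$, although $\tau_3$ is a square and $-\nu\tau_2^3$ is not.
\end{proof}

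To estimate the eigenvalues, we split the space of complex functions on $\Omega\times\FF$ into the mutually orthogonal subspaces
\[
V_t:=\{(x,z)\mapsto g(x)\psi(tz)\colon g\in\CC^\Omega\},\qquad t\in\FF,
\]
each of which we identify with $\CC^\Omega$. The subspace $V_0$ is governed by the function $\phi:=1_R+q1_S$ on $\Omega$. The function $1_R$ alone has nontrivial Fourier coefficients of order $q^2$, because $R$ avoids the coordinate planes. The purpose of $S$ is to cancel them.

\begin{lemma}\label{lem:zero}
For every nonzero $\xi\in\Omega$ we have $|\widehat\phi(\xi)|\leq11q^{3/2}$.
\end{lemma}
\begin{proof}
Let $\Pi_i$ be the coordinate plane that contains $S_i$. By inclusion--exclusion, the indicator function of $\{AUW\neq0\}$ equals $1-\sum_i1_{\Pi_i}+\rho$, where $\rho$ is $2$ at the origin, $1$ at the other points of the coordinate axes, and $0$ elsewhere. Thus
\[
\phi=\frac12-\frac12\chi(AUW)+\frac12\rho+\sum_{i=1}^3\Big(q1_{S_i}-\frac121_{\Pi_i}\Big).
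\]
At $\xi\neq0$, the Fourier transform of the first term vanishes. That of the second has modulus at most $q^{3/2}/2$ by~\eqref{eq:gauss}, and that of the third at most $3q/2$. It therefore suffices to bound the transform of each $q1_{S_i}-\frac121_{\Pi_i}$ by $3q^{3/2}$.

If $\xi\cdot y=0$ for all $y\in\Pi_i$, then this transform equals $q(q-1)/2-q^2/2=-q/2$. Otherwise $\widehat{1_{\Pi_i}}(\xi)=0$, and the transform equals
\[
\frac q2\sum_{\tau\neq0}(1+\chi(\tau))\psi(f(\tau))
\]
for a polynomial $f$ of degree $1$ or $3$. By Lemma~\ref{lem:weil}, its modulus is at most $\frac q2(5\sqrt q+1)\leq3q^{3/2}$.
\end{proof}

For $t\neq0$, the subspace $V_t$ is governed by the $\Omega\times\Omega$ matrix
\[
M_t(x,x'):=
\begin{cases}
\psi\big(tF(x,x')\big)&\text{if }x'-x\in R,\\
0&\text{otherwise.}
\end{cases}
\]
The key estimate says that this matrix exhibits square root cancellation. We prove it in Section~\ref{sec:norm}.

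\begin{lemma}\label{lem:norm}
For every nonzero $t\in\FF$ we have $\|M_t\|\leq3q^{3/2}$.
\end{lemma}

For a matrix $M$ indexed by a linearly ordered set, let $M^\prec$ be obtained by keeping the entries $M(x,x')$ with $x\prec x'$ and replacing all others by zero. In general this may increase the norm by a logarithmic factor. The last lemma, proved in Section~\ref{sec:order}, avoids this loss for many matrices at once.

\begin{lemma}\label{lem:order}
Let $\Omega$ be a set of sufficiently large size $N$ and let $L\geq\sqrt N$. Let $\mathcal M$ be a family of at most $N$ complex $\Omega\times\Omega$ matrices, each having norm at most $L$ and entries of modulus at most $1$. Then there is a linear order $\prec$ on $\Omega$ such that $\|M^\prec\|\leq220L$ for all $M\in\mathcal M$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
Let $1\leq i\leq4$. A triangle of $G_i$ has vertices $(x_j,z_j)$ with $x_1\prec x_2\prec x_3$, and hence
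\[
F(x_1,x_2)+F(x_2,x_3)=z_3-z_1=F(x_1,x_3).
\]
This contradicts Lemma~\ref{lem:identity}. The graph $G_5$ is triangle-free by Lemma~\ref{lem:sumfree}.

If $x'-x\in R_i$, then $(x,z)$ has exactly one $G_i$-neighbour of the form $(x',z')$, whichever of $x$ and $x'$ comes first. Hence $G_i$ is $|R_i|$-regular. As $G_5$ is $q|S|$-regular, $\Gamma_\prec$ is regular of degree
\[
d=\frac{(q-1)^3}{2}+\frac{3q(q-1)}{2}=\frac{q^3-1}{2}.
\]

On $V_0$, the adjacency matrix of $\Gamma_\prec$ acts by $g\mapsto\sum_{y\in\Omega}\phi(y)g(\,\cdot+y)$. The eigenvalues of this operator are the numbers $\widehat\phi(\xi)$. The one with $\xi=0$ equals $d$ and belongs to the constant functions, and the others are bounded by Lemma~\ref{lem:zero}.

Now let $t\neq0$. The adjacency matrix of $G_5$ annihilates $V_t$, since $\sum_{z}\psi(tz)=0$. The remaining neighbours of $(x,z)$ are the vertices $(x',z+F(x,x'))$ with $x\prec x'$ and $(x',z-F(x',x))$ with $x'\prec x$, where $x'-x\in R$. So the adjacency matrix of $\Gamma_\prec$ preserves $V_t$ and acts on it as
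\[
M_t^\prec+(M_t^\prec)^*.
\]
By Lemma~\ref{lem:norm}, we may apply Lemma~\ref{lem:order} to the $q-1$ matrices $M_t$ with $N=q^3$ and $L=3q^{3/2}$. For the resulting order, the operator above has norm at most $2\cdot220L=1320q^{3/2}$ for every $t\neq0$.
\end{proof}

The same lemmas, except for the last one, give the result for groups.

\begin{proof}[Proof of Theorem~\ref{thm:schur}]
The operation
\[
(a,u,w,z)\cdot(A,U,W,Z):=(a+A,\,u+U,\,w+W,\,z+Z-uW)
\]
makes $\Omega\times\FF$ the direct product of $\FF$ and a Heisenberg group. Let $T$ be the union of $T_5:=S\times\FF$ and the four sets
\[
T_i:=\big\{(A,U,W,(U+W)^2/A)\colon(A,U,W)\in R_i\big\}.
\]
For $i\leq4$, we have $(x,z)^{-1}(x',z')\in T_i$ if and only if $x'-x\in R_i$ and $z'-z=F(x,x')$. Hence a solution of $s_1s_2=s_3$ in $T_i$ would contradict Lemma~\ref{lem:identity}, applied to the projections to $\Omega$ of the identity, $s_1$, and $s_3$. The set $T_5$ is product-free by Lemma~\ref{lem:sumfree} and $S=-S$. Finally, the adjacency matrix of the Cayley digraph preserves every $V_t$. It acts on $V_0$ as in the previous proof, and as $M_t$ on $V_t$ for $t\neq0$. Lemmas~\ref{lem:zero} and~\ref{lem:norm} give the required bound.
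\end{proof}

\section{The spectral estimate}\label{sec:norm}

We split $M_t$ into a part with the factor $\chi(AUW)$ and a part without it. Up to smaller terms, each part is built from products of two operators to which Lemma~\ref{lem:rep} applies. The two parts require different factorisations.

\begin{proof}[Proof of Lemma~\ref{lem:norm}]
By the definitions of $R$ and $F$,
\[
(M_tg)(a,u,w)=\sum_{A,U,W\neq0}\frac{1-\chi(AUW)}{2}\,
\psi\Big(\frac{t(U+W)^2}{A}-tuW\Big)\,g(a+A,u+U,w+W).
\]
For each $\alpha\in\FF$, the functions $\psi(\alpha a)h(u,w)$ with $h\colon\FF^2\to\CC$ form a subspace that is preserved by $M_t$. These subspaces are mutually orthogonal and span $\CC^\Omega$, so it suffices to bound the norm on one of them. Fix $\alpha$ and define two representations on the space of all $h$ by
\[
(X_Uh)(u,w):=h(u+U,w)\qquad\text{and}\qquad(Y_Wh)(u,w):=\psi(-tuW)\,h(u,w+W).
\]
Since $(Y_WX_Uh)(u,w)=\psi(-tuW)h(u+U,w+W)$, the matrix $M_t$ acts on $h$ as $(P-Q)/2$, where
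\[
P:=\sum_{U,W\neq0}K(U+W)\,Y_WX_U,\qquad
Q:=\sum_{U,W}\chi(U)\chi(W)\,K_\chi(U+W)\,Y_WX_U,
\]
and
\[
K(B):=\sum_{A\neq0}\psi\Big(\frac{tB^2}{A}+\alpha A\Big),\qquad
K_\chi(B):=\sum_{A\neq0}\chi(A)\psi\Big(\frac{tB^2}{A}+\alpha A\Big).
\]
The operator $D:=\sum_{U\in\FF}Y_{-U}X_U$ will appear in both estimates.

\begin{claim}\label{claim:D}
$\|D\|\leq\sqrt q$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:D}]
Let $Z_U:=\psi(tU^2/2)\,Y_{-U}X_U$. Then
\[
(Z_Uh)(u,w)=\psi\Big(\frac{t(u+U)^2}{2}-\frac{tu^2}{2}\Big)h(u+U,w-U),
\]
so $(Z_U)_{U\in\FF}$ is a representation. As $D=\sum_U\psi(-tU^2/2)Z_U$, the claim follows from Lemma~\ref{lem:rep} and~\eqref{eq:gauss}.
\end{proof}

We first bound $P$. Using both formulae in~\eqref{eq:gauss}, we obtain for every $\xi\in\FF$ that
\[
\widehat K(\xi)=\sqrt q\sum_{A\neq0}\chi(tA)\,\psi\Big(\Big(\alpha-\frac{\xi^2}{4t}\Big)A\Big)
=q\,\chi(t)\,\chi\Big(\alpha-\frac{\xi^2}{4t}\Big).
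\]
By Lemma~\ref{lem:rep}, the operators $\sum_BK(B)Y_B$ and $\sum_BK(B)X_B$ thus have norm at most $q$. Substituting $W=B-U$ gives
\[
\sum_{U,W\in\FF}K(U+W)\,Y_WX_U=\Big(\sum_{B}K(B)Y_B\Big)D.
\]
Removing the terms with $U=0$ or $W=0$, we find
\[
P=\Big(\sum_BK(B)Y_B\Big)D-\sum_WK(W)Y_W-\sum_UK(U)X_U+K(0)I.
\]
Since $|K(0)|\leq q$, Claim~\ref{claim:D} yields
\begin{equation}\label{eq:P}
\|P\|\leq q^{3/2}+3q.
\end{equation}

For $Q$ we use the classical evaluation of the Sali\'e sum $K_\chi$, which we recall. For $A\neq0$, the second formula in~\eqref{eq:gauss} gives
\[
\chi(A)\psi\Big(\frac{tB^2}{A}\Big)=\frac{\chi(t)}{\sqrt q}\sum_{s\in\FF}\psi\Big(sB-\frac{As^2}{4t}\Big).
\]
We multiply by $\psi(\alpha A)$ and sum over $A\neq0$. The sum of $\psi((\alpha-s^2/(4t))A)$ over $A\neq0$ is $q-1$ if $s^2=4t\alpha$ and $-1$ otherwise. Hence
\[
K_\chi(B)=\chi(t)\sqrt q\,\bigg(\sum_{s\colon s^2=4t\alpha}\psi(sB)-1_{\{B=0\}}\bigg).
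\]
Because $\psi(s(U+W))=\psi(sW)\psi(sU)$ and $\chi(U)\chi(-U)=1$ for $U\neq0$, it follows that
\[
Q=\chi(t)\sqrt q\,\bigg(\sum_{s\colon s^2=4t\alpha}\Big(\sum_W\chi(W)\psi(sW)Y_W\Big)\Big(\sum_U\chi(U)\psi(sU)X_U\Big)-(D-I)\bigg).
\]
There are at most two values of $s$, and each of the two inner sums has norm at most $\sqrt q$ by Lemma~\ref{lem:rep} and~\eqref{eq:gauss}. Together with Claim~\ref{claim:D}, this shows
\begin{equation}\label{eq:Q}
\|Q\|\leq\sqrt q\,\big(2q+\sqrt q+1\big).
\end{equation}
Combining~\eqref{eq:P} and~\eqref{eq:Q} with $q\geq5$, we conclude that
\[
\|M_t\|\leq\frac12\big(3q^{3/2}+4q+\sqrt q\big)\leq3q^{3/2}.\qedhere
\]
\end{proof}

\section{The choice of the order}\label{sec:order}

Oswald and Zhou~\cite{OZ} used the paving theorem of Marcus, Spielman, and Srivastava to reorder a single Hermitian matrix so that its triangular part has bounded norm. We need one order for many matrices, and we obtain it from random pavings. The following estimate is a form of the extrapolation argument of Bourgain and Tzafriri~\cite{BT} (see also Tropp~\cite{T}), and we include the short proof.

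Let $\Omega$, $N$, and $L$ be as in Lemma~\ref{lem:order}. Set
\[
m:=2\lceil2\log_2N\rceil\qquad\text{and}\qquad\varrho:=N^{-3/4}.
\]
Then $2^{-m}\leq N^{-4}$, and $m\leq N^{1/4}$ as $N$ is large. For $\Omega'\subseteq\Omega$, we write $M[\Omega']$ for the principal submatrix of $M$ indexed by $\Omega'$. For $0\leq\delta\leq1$, let $\Omega_\delta$ be the random subset that contains each point of $\Omega$ independently with probability $\delta$. We have
\begin{equation}\label{eq:moment}
\EE\,|\Omega_\delta|^m=\sum_{x_1,\dots,x_m\in\Omega}\delta^{|\{x_1,\dots,x_m\}|}\leq(\delta N+m)^m,
\end{equation}
since each $x_i$ either repeats one of fewer than $m$ earlier points or contributes a factor $\delta$.

\begin{lemma}\label{lem:paving}
Let $M$ be an $\Omega\times\Omega$ matrix with norm at most $L$ and entries of modulus at most $1$. If $\varrho\leq\delta\leq1$, then
\[
\PP\big(\|M[\Omega_\delta]\|>16e\,\delta^{1/3}L\big)\leq(m+1)N^{-3}.
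\]
\end{lemma}

We deduce Lemma~\ref{lem:order} from this by a dyadic decomposition.

\begin{proof}[Proof of Lemma~\ref{lem:order}]
Assign independent uniform labels $\ell(x)\in[0,1)$ to the points of $\Omega$. They are almost surely distinct, and we order $\Omega$ by increasing label. For an interval $I$ of length $\delta$, the set $\Omega^I:=\{x\colon\ell(x)\in I\}$ is distributed as $\Omega_\delta$.

Let $k$ be the integer with $\varrho\leq2^{-k}<2\varrho$. There are fewer than $2N^{3/4}$ dyadic intervals of length at least $2^{-k}$ in $[0,1)$. By Lemma~\ref{lem:paving} and the union bound, with probability $1-o(1)$ we have
\begin{equation}\label{eq:blocks}
\|M[\Omega^I]\|\leq16e\,2^{-j/3}L
\end{equation}
for all $M\in\mathcal M$, all $0\leq j<k$, and all dyadic intervals $I$ of length $2^{-j}$. Moreover, \eqref{eq:moment} and Markov's inequality show that a given dyadic interval $I$ of length $2^{-k}$ satisfies $|\Omega^I|>6N^{1/4}$ with probability at most $2^{-m}$. So we may fix labels for which~\eqref{eq:blocks} holds and all of these shortest intervals satisfy $|\Omega^I|\leq6N^{1/4}$.

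For $M\in\mathcal M$, write $M^\prec=M^{(0)}+\dots+M^{(k)}$ as follows. For $j<k$, the matrix $M^{(j)}$ keeps the entries $M(x,x')$ for which $\ell(x)$ lies in the left half and $\ell(x')$ in the right half of one dyadic interval of length $2^{-j}$. The matrix $M^{(k)}$ keeps the entries with $x\prec x'$ whose labels lie in one dyadic interval of length $2^{-k}$.

Each $M^{(j)}$ is block diagonal with respect to the sets $\Omega^I$ with $I$ dyadic of length $2^{-j}$. For $j<k$, each block is a submatrix of $M[\Omega^I]$ padded with zeros, so its norm is bounded by~\eqref{eq:blocks}. The blocks of $M^{(k)}$ have at most $6N^{1/4}$ rows and entries of modulus at most $1$, so their norms are at most $6N^{1/4}\leq6L$. Altogether,
\[
\|M^\prec\|\leq\Big(\frac{16e}{1-2^{-1/3}}+6\Big)L\leq220L.\qedhere
\]
\end{proof}

It remains to prove the estimate for random submatrices.

\begin{proof}[Proof of Lemma~\ref{lem:paving}]
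For $0\leq\delta\leq1$, let
\[
f(\delta):=\EE\,\tr\Big(\big(M[\Omega_\delta]\,M[\Omega_\delta]^*\big)^{m/2}\Big).
\]
Expanding the trace as a sum over sequences of $m$ points shows that $f(\delta)=\sum_{j=0}^mc_j\delta^j$ is a polynomial of degree at most $m$. Also,
\[
\EE\,\|M[\Omega_\delta]\|^m\leq f(\delta)\leq N\,\EE\,\|M[\Omega_\delta]\|^m.
\]
As $\|M[\Omega_\delta]\|\leq L$, we have $f\leq NL^m$ on $[0,1]$. As $\|M[\Omega_\delta]\|\leq|\Omega_\delta|$, inequality~\eqref{eq:moment} gives
\[
f\leq N(2N^{1/4})^m\leq N(2\varrho^{1/3}L)^m\qquad\text{on }[0,\varrho].
\]

If a polynomial of degree at most $m$ is bounded by $1$ in modulus on $[0,1]$, then its coefficients have modulus at most $(4e)^m$. Indeed, interpolate it at the nodes $0,1/m,\dots,1$. The Lagrange polynomial of the node $i/m$ has coefficients of modulus at most $2^mm^m/(i!\,(m-i)!)$, and the sum of these bounds over $i$ is $4^mm^m/m!\leq(4e)^m$. Applying this fact to $f(\delta)$ and to $f(\varrho\delta)$, we obtain
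\[
|c_j|\leq N(4eL)^m\qquad\text{and}\qquad|c_j|\leq N(8eL)^m\varrho^{m/3-j}.
\]
Now let $\varrho\leq\delta\leq1$. We use the first bound for $j\geq m/3$ and the second for $j<m/3$. In both cases $|c_j|\delta^j\leq N(8e\,\delta^{1/3}L)^m$, and hence
\[
\EE\,\|M[\Omega_\delta]\|^m\leq f(\delta)\leq(m+1)N\,(8e\,\delta^{1/3}L)^m.
\]
By Markov's inequality, the probability in the lemma is at most $(m+1)N2^{-m}\leq(m+1)N^{-3}$, as desired.
\end{proof}

\end{document}
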